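\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Simpler Proof of Optimal Decremental Connectivity\\ in Non-Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aamand, Karczmarz, Łącki, Parotsidis,
Rasmussen, and Thorup [ICALP'23] that a certificate for $c$-edge-connectivity can
be maintained under edge deletions in linear total time on non-sparse graphs. Our
Monte Carlo algorithm takes $O(m+nc\log^5 n)$ total time, changes the certificate
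$O(nc\log^3 n)$ times, and has a final self-check. Both bounds improve on the
original ones, and no dynamic $c$-edge-cut data structure is needed.

The original proof ensures that every cut it has to find is small. We instead cut
off vertex sets according to their weight, after which a bound on the total size of
the cuts is enough. The only results used without proof are Karger's sampling
theorem, the Chernoff bound, and polylogarithmic fully dynamic connectivity.
\end{abstract}

\section{Introduction}
This paper gives a new proof that connectivity can be maintained in constant
amortized time per edge deletion unless the graph is very sparse. Consider an
undirected graph with $n$ vertices and $m$ edges that loses its edges one at a time.
Aamand et al.~\cite{AKLPRT} showed how to maintain its connected and
2-edge-connected components in $O(m+n\log^7 n)$ total time, with constant query
time. They derive this from a general theorem about sparse certificates for
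$c$-edge-connectivity. It is this general theorem that we reprove.

Like theirs, our algorithm is Monte Carlo, and its guarantees hold with high
probability.\footnote{That is, with probability $1-O(n^{-\gamma})$, where the
constant $\gamma$ can be chosen freely.} It also has their \emph{final self-check}:
a deterministic test, run after the last update, that passes with high probability
and can pass only if the output was valid at all times.

\subsection{Connectivity}
When edges are both inserted and deleted, connectivity can be maintained in
polylogarithmic amortized time~\cite{HK99,HLT01}, and logarithmic time per operation
is necessary~\cite{PD04}. Polylogarithmic bounds are now known even in the worst
case, and also for 2-edge-connectivity~\cite{MPY26}. For deletions alone,
Thorup~\cite{Tho99} obtained total time $O(m\log(n^2/m)+n\polylog n)$, which is
linear when $m=\Omega(n^2)$. Aamand et al.\ removed the factor $\log(n^2/m)$. We know
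of no other proof of their result.

\subsection{Certificates for $c$-edge-connectivity}
The \emph{$c$-edge-connected components} of a graph $G$ are its maximal
$c$-edge-connected induced subgraphs. Following~\cite{AKLPRT}, a subgraph
$H\subseteq G$ is a \emph{$c$-certificate} if it includes every edge that lies in no
such component, and its restriction to the vertices of each component is
$c$-edge-connected. The \emph{decremental $c$-certificate problem} asks us to
maintain such an $H$ while edges are deleted from $G$.

A \emph{fully dynamic $c$-edge-cut} data structure reports, whenever there is one, an
edge lying in a cut of size less than $c$ of its connected component. Let $T_c(n)$ be
its amortized update time. Then $T_1(n)=O(1)$ trivially,
$T_2(n)=O((\log n\log\log n)^2)$ by~\cite{HRT18}, and $T_c(n)\le\sqrt n\,c^{O(1)}$ up
to logarithmic factors by~\cite{Tho07}.

\subsubsection{Results}
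The main theorem of Aamand et al.\ reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{AKLPRT}}]\label{thm:old}
A $c$-certificate can be maintained under edge deletions, correctly with high
probability and with a final self-check, in total time
$O(m+n(c+\log n)T_c(n)\log^3 n+nc\log^7 n)$ and with $O(nc\log^4 n)$ changes to the
certificate.
\end{theorem}

We prove the following, which implies Theorem~\ref{thm:old} for every $c$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $c\ge1$ there is a Monte Carlo algorithm for the decremental
$c$-certificate problem that, with high probability, is correct at all times, takes
$O(m+nc\log^5 n)$ total time, and makes $O(nc\log^3 n)$ edge insertions and deletions
to the certificate. The time bound includes a final self-check.
\end{restatable}

Running known dynamic algorithms on the certificate gives the bounds for
connectivity.

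\begin{restatable}{theorem}{thmconn}\label{thm:conn}
With high probability and $O(1)$ query time, connectivity can be maintained under edge
deletions in $O(m+n\log^5 n)$ total time, and 2-edge-connectivity in
$O(m+n\log^5 n\,(\log\log n)^2)$ total time.
\end{restatable}

Aamand et al.\ also give a separate variant of Theorem~\ref{thm:old} that uses only
polylogarithmically many random bits. We do not reprove that variant. Our algorithm
draws $O(m)$ random words.

\subsection{Adaptive updates}
We analyze a deletion sequence that is fixed in advance. As observed
in~\cite{AKLPRT}, this also covers an adversary who sees answers that are determined
by the current graph, since up to the first error such an adversary acts as it would
against any correct algorithm. Here, as there, the certificate itself stays hidden
from the adversary.

\subsection{Techniques}
\subsubsection{The earlier constructions}
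Thorup~\cite{Tho99} samples edges at doubling rates, and keeps an edge only if it
joins two components of the sparser samples. If we stop at rate $1/\polylog n$, the
samples are cheap to process, and only $\Ot(cn)$ edges of $G$ ever join two of their
components. The difficulty is to find these edges. When a set $C$ is split off, XOR
sums can locate the $k$ edges leaving it, but the cost is proportional to $k$ times
the sum of the degrees in $C$, divided by a parameter of size $c\polylog n$.

Aamand et al.\ point out that $k$ can be polynomial for an individual cut, although
it is small on average. They therefore design a certificate in which every removed
cut is small. Maintaining it takes a nested sequence of pruned graphs, an extra sample
for estimating cut sizes, a tree of stored boundaries, and $O(\log n)$ instances both
of Thorup's algorithm and of a $c$-edge-cut data structure.

\subsubsection{Cutting by weight}
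We never bound or test the size of an individual cut. Each vertex gets a weight,
roughly its degree, scaled so that the total is $O(n)$. After the doubling rates we
add $O(\log n)$ more samples, and after the $i$th of these we set aside every
component of weight below $2^i$.

The $i$th sample then acts on only $O(n/2^i)$ components, so only $\Ot(cn/2^i)$ edges
ever cross at that level. The cost of finding one of them is proportional to the weight
of the set being cut off, which is less than $2^i$. The two powers of two cancel, and
each level costs $O(m/\log n)+\Ot(cn)$.

For general $c$, we give the sampled edges $c$ colors and ask that a component be
connected in each color. Thus ordinary dynamic connectivity is all we need.

\subsubsection{What is borrowed}
The doubling rates, the rule for keeping sampled edges, and the use of Karger's theorem
to count crossing edges over time are Thorup's~\cite{Tho99}. From Aamand et
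al.~\cite{AKLPRT} we take the idea of alternating further samples with the removal of
cuts, the boundary oracle of Lemma~\ref{lem:oracle}, and the form of the self-check.
The oracle rests on the XOR trick of~\cite{AGM12,KKM13}, where Bor\r{u}vka-style
rounds also appear. Random coloring as a source of edge-disjoint spanning trees goes
back to Karger~\cite{Kar99}. Lemma~\ref{lem:common} is a dynamic form of the algorithm
for common connected components in~\cite{GHPR03}, and it uses the smaller-half rule
of~\cite{ES81}. The new step is to cut by weight and charge the cuts in total.

\section{Preliminaries}
\paragraph{Graphs.}
Graphs are undirected and may have parallel edges. We write $G$ for the current graph,
$V$ for its vertex set, and $m$ for the initial number of edges. An edge \emph{joins}
two disjoint sets if it has an endpoint in each. We use a word RAM with
$\Theta(\log n)$-bit words and constant-time random integers, and as usual take
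$m=n^{O(1)}$. If $m\le cn$, then $H=G$ satisfies Theorem~\ref{thm:main}. So we assume
$m>cn$ and $n\ge2$. In particular $c=n^{O(1)}$, and union bounds over polynomially many
events in $n$, $m$ and $c$ preserve high probability.

\paragraph{Fully dynamic connectivity.}
We use the following classical data structure.
\begin{theorem}[Holm, de Lichtenberg, and Thorup~\cite{HLT01}]\label{thm:hlt}
A spanning forest of an initially empty graph on $n$ vertices can be maintained
deterministically in $O(\log^2 n)$ amortized time per edge insertion or deletion,
after $O(n\log n)$ initialization. The size of the component of a given vertex can be
found in $O(\log n)$ time, and its vertices listed in $O(\log n)$ time each.
\end{theorem}

\paragraph{Chernoff bound.}
A sum of independent indicator variables with mean at most $\mu$ exceeds $2\mu+6t$ with
probability at most $e^{-t}$. Hence it is $O(\mu+\log n)$ with high probability.

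\paragraph{Edge sampling.}
We need only the connectivity case of Karger's sampling theorem.
\begin{theorem}[Karger~\cite{Kar99}]\label{thm:karger}
For every $\gamma$ there is a constant $a$ with the following property. If each edge of
a $k$-edge-connected graph on at most $n$ vertices is kept independently with
probability at least $a\log_2 n/k$, then the kept edges connect the graph with
probability at least $1-n^{-\gamma}$.
\end{theorem}

\section{The new $c$-certificate}\label{sec:certificate}
Let $L$ be the least integer with $2^L>m+3n$, so $L\ge4$ and $L=\Theta(\log n)$. Let
$a$ be a sufficiently large integer constant. For $-L\le i\le L$, put
\[
p_i=\frac{\min\{1,2^i\}}{L^2},\qquad \delta_i=\frac{acL}{p_i}.
\]
For all $i\ge0$, the value of $\delta_i$ is $\delta:=acL^3$.

At the start, each edge independently draws a \emph{level} and a \emph{color}. For
$-L<i\le L$ and $1\le j\le c$, it gets level $i$ and color $j$ with probability
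$p_i/c$. These probabilities sum to at most $(L+2)/L^2<1/2$. With the remaining
probability the edge gets level $\infty$ and no color.

A vertex $v$ of initial degree $d(v)$ has the fixed \emph{weight}
$w(v)=1+\lfloor n\,d(v)/m\rfloor$. The weight of a set is the sum over its vertices.
Thus $w(V)\le3n$ and $d(v)\le w(v)\,m/n$.

Call $X\subseteq V$ \emph{$i$-connected} if, for every color, the edges of $G[X]$ with
that color and with level at most $i$ connect $X$. Singletons are $i$-connected, and so
is the union of two intersecting $i$-connected sets. Hence the maximal $i$-connected
subsets of any vertex set partition it.

\begin{definition}[Blocks and clusters]
Let $V_{-L-1}=V$. For $i=-L,\dots,L$, the \emph{$i$-blocks} are the maximal
$i$-connected subsets of $V_{i-1}$. An $i$-block is \emph{heavy} if its weight is at
least $2^i$, and otherwise it is a \emph{cluster of level $i$}. The set $V_i$ is the
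union of the heavy $i$-blocks.
\end{definition}

The $(-L)$-blocks are singletons. We have $V_0=V$ and $V_L=\emptyset$, so the clusters
partition $V$ and have levels $1,\dots,L$. After a deletion, ``old'' refers to the
state just before it. A cluster of level $i$ is \emph{new} if it lies in the old $V_i$.
In the initial graph, all clusters count as new.

\begin{lemma}\label{lem:structure}
Blocks and clusters have the following properties.
\begin{enumerate}[label=(\arabic*),nosep]
\item For $i>-L$, each $i$-block is a union of heavy $(i-1)$-blocks, and so weighs at
least $2^{i-1}$. If two vertices of $V_{i-1}$ share a $k$-block for some $k<i$, they
share an $i$-block.
\item After a deletion, each $i$-block lies in an old $i$-block, and $V_i$ lies in the
old $V_i$.
\item After a deletion, each cluster lies in an old cluster. If two clusters, of levels
$i\le i'$, lie in the same old cluster, then the first of them is new.
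\end{enumerate}
\end{lemma}
\begin{proof}
(1) The heavy $(i-1)$-blocks partition $V_{i-1}$, and each is $i$-connected. For the
second claim, apply this at levels $k+1,\dots,i$. The shared block is heavy at each
level below $i$, because the two vertices lie in $V_{i-1}$.

(2) By induction on $i$, an $i$-block was already an $i$-connected subset of $V_{i-1}$
before the deletion. So it lies in an old $i$-block, which is heavy if the present one
is.

(3) A cluster $C$ of level $i$ lies in an old $i$-block $B$. Following $B$ up the
levels by~(1), we reach an old cluster that contains it. Suppose $C$ is not new. Then
$B$ is itself that old cluster, and $w(B)<2^i$. Another cluster of level $i'\ge i$
inside $B$ would lie in $V_{i-1}$, and so would meet a second $i$-block. By~(2) this
block would also lie in $B$, and (1) would give $w(B)\ge2\cdot2^{i-1}$, a
contradiction.
\end{proof}

\begin{definition}[The certificate]
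An edge of finite level $i$ becomes \emph{selected} the first time it joins two
$(i-1)$-blocks, and it stays selected. The graph $H$ consists of the edges of $G$ that
are selected or join two clusters.
\end{definition}

By Lemma~\ref{lem:structure}(3), an edge leaves $H$ only when it is deleted from $G$.

\begin{lemma}\label{lem:certificate}
Every edge of level at most $i+1$ that joins two $i$-blocks is selected. Every
$i$-block is connected, in each color, by its selected edges of level at most $i$. The
graph $H$ is a $c$-certificate of $G$.
\end{lemma}
\begin{proof}
An edge of level $k\le i+1$ that joins two $i$-blocks also joins two $(k-1)$-blocks, by
Lemma~\ref{lem:structure}(1). This is the first claim. The second follows by induction
on $i$, since an $i$-block is a union of $(i-1)$-blocks and the edges of level at most
$i$ between them are selected.

In particular, each cluster contains $c$ edge-disjoint spanning trees in $H$, one per
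color. It therefore lies in a $c$-edge-connected component of $G$, so all edges outside
these components are in $H$. Let $X$ be the vertex set of such a component. A cut of
$H[X]$ that splits a cluster has at least $c$ edges. A cut that splits no cluster has
the same edges as in $G[X]$, and so again at least $c$.
\end{proof}

Let $Z_i$ be the set of edges of level greater than $i$ that, at some time, join two
$i$-blocks. The next lemma is the heart of the proof. Its factor $2^{-i}$ is what the
weights buy us.

\begin{lemma}\label{lem:count}
With high probability, $|Z_i|\le\delta_i\cdot\min\{n,\,6n/2^i\}$ for all $-L\le i\le L$.
\end{lemma}
\begin{proof}
For $i=-L$ we have $\delta_i\ge2^L>m$, so let $i>-L$. Condition on which edges have
level below $i$, and on their levels and colors. This fixes $V_{i-1}$ and the
$(i-1)$-blocks at all times. Call the other edges \emph{fresh}. Their draws remain
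independent, and each has level $i$ and a given color with probability at least
$p_i/c$.

For the analysis we maintain a partition of $V$ into \emph{regions}, starting from
$\{V\}$. For a region $R$, let $G_R$ be the graph whose nodes are the heavy
$(i-1)$-blocks inside $R$, and whose edges are the fresh edges of $G$ that join two of
them. At the start and after each deletion, as long as some $G_R$ has a cut with fewer
than $\delta_i$ edges, we split $R$ along such a cut. The vertices of
$R\setminus V_{i-1}$ may go to either side. All choices follow a fixed rule that ignores
the draws of the fresh edges. By Lemma~\ref{lem:structure}(2), every heavy
$(i-1)$-block always lies inside one region.

Both sides of a split contain a heavy $(i-1)$-block, so both weigh at least $2^{i-1}$.
As $w(V)\le3n$, there are at most $N=\min\{n,6n/2^i\}$ splits in total. Suppose that at
some time a fresh edge has both endpoints in $V_{i-1}$ and joins two regions. Since $G$
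and $V_{i-1}$ only shrink, this edge belonged to the cut that separated its endpoints.
So there are at most $\delta_iN$ such edges.

Whenever the splitting stops, every $G_R$ with at least two nodes is
$\delta_i$-edge-connected. Since $\delta_i\,p_i/c=aL$, Theorem~\ref{thm:karger} shows
that with high probability, for all times, regions and colors, the edges of level $i$
and that color connect $G_R$. Each node of $G_R$ is $(i-1)$-connected, so
$R\cap V_{i-1}$ then lies in a single $i$-block. Hence every edge of $Z_i$ is among the
at most $\delta_iN$ edges counted above.
\end{proof}

\begin{lemma}\label{lem:size}
With high probability, $O(nc\log^2 n)$ edges are ever selected, and $O(nc\log^3 n)$
edges ever belong to $H$.
\end{lemma}
\begin{proof}
The selected edges of level $i+1$ lie in $Z_i$, and $Z_i$ is determined by the edges of
level at most $i$. Given those, each edge of $Z_i$ has level $i+1$ independently with
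probability at most $2p_{i+1}\le4p_i$. When $|Z_i|\le\delta_in$, the expected number of
such edges is at most $4acLn$. The Chernoff bound and a sum over the $2L$ levels give
the first claim.

An unselected edge of $H$ joins clusters of some levels $1\le i\le i'$, and so joins two
$i$-blocks. By Lemma~\ref{lem:certificate} it lies in $Z_i$. Finally,
$\sum_{i\ge1}|Z_i|\le6n\delta=O(nc\log^3 n)$.
\end{proof}

\section{Decremental Maintenance of a $c$-certificate}\label{sec:maintenance}
We maintain the blocks using only the selected edges, and we find the edges between
clusters with XOR sums.

\subsection{Supporting data structures}
\paragraph{Common components.}
Let $J$ be a graph on $V$ whose edges have colors in $\{1,\dots,c\}$. Its \emph{common
components} are the maximal vertex sets that induce a connected graph in every color.

\begin{lemma}\label{lem:common}
Suppose $J$ undergoes batches of insertions and deletions, and that after each batch
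every common component lies in an old one. Let $M$ count the initial and inserted
edges. The partition into common components can be maintained deterministically in
$O((M+cn)\log^2 n)$ total time, with a part name for each vertex, and a vertex list and
a weight for each part. Starting from $\{V\}$, the partition changes by splitting a set
$A$ off a part of size at least $2|A|$, and each such $A$ is reported.
\end{lemma}
\begin{proof}
We store the edges of $J$ that lie inside parts in $c$ instances of
Theorem~\ref{thm:hlt}, one per color. At the start and after applying each batch, we
repeat the following rule. If a component $A$ of the stored edges of some color has at
most half the vertices of its part, make $A$ a part of its own, and discard the stored
edges of all colors that leave $A$.

A common component inside a part is connected in that color by stored edges, so the
rule never splits it. When the rule no longer applies, every part is connected in every
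color. The parts are then the common components.

To find the sets $A$, we keep a queue of pairs (vertex, color) whose components are to
be tested. It starts with all $cn$ pairs. Whenever a stored edge is deleted or
discarded, we add its two endpoints with its color. This suffices, because a component
with more than half of its part keeps that property until it loses an edge: parts only
shrink, and insertions only enlarge components.

There are $O(M+cn)$ tests and $O(M)$ updates to the connectivity structures. A vertex
lies in at most $\log_2 n$ of the sets $A$. So listing these sets, scanning their stored
edges, and updating names, lists and weights takes $O(n\log^2 n+M\log n)$ time.
\end{proof}

\paragraph{The boundary oracle.}
The next structure is that of~\cite{AKLPRT}, with a short analysis in terms of weights.

\begin{lemma}\label{lem:oracle}
Let $s=n^{O(1)}$ be a positive integer. The edges of $G$ can be stored in $O(m+ns)$
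time so that an edge can be removed in $O(1)$ time, and a query $C\subseteq V$ lists the
stored edges that leave $C$. For any fixed sequence of polynomially many operations,
with high probability every query is answered correctly in time
\[
O\Bigl(s|C|+k\,w(C)\Bigl(\frac{m}{ns}+\log n\Bigr)\Bigr),
\]
where $k$ is the size of its answer. The only possible error is to miss an edge.
\end{lemma}
\begin{proof}
Give each edge, independently, a uniform bucket in $\{1,\dots,s\}$ and a uniform string
of $\Theta(\log n)$ bits. For each vertex $v$ and bucket $b$, keep a doubly linked list
of the stored edges at $v$ in bucket $b$, together with the XOR $x(v,b)$ of their
strings. To answer a query, compute $\bigoplus_{v\in C}x(v,b)$ for each $b$. Whenever
this is nonzero, scan the lists of bucket $b$ at the vertices of $C$, and report the
edges that leave $C$.

Edges inside $C$ cancel, so at most $k$ buckets are scanned. A bucket that holds an edge
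leaving $C$ has a uniformly random XOR, which is nonzero with high probability. By the
Chernoff bound, with high probability every list at every vertex $v$ has length
$O(d(v)/s+\log n)\le w(v)\cdot O(m/(ns)+\log n)$ from the start.
\end{proof}

\subsection{The data structure}
We store $H$ explicitly, and keep the edges of $G\setminus H$ in the oracle with
$s=\delta L$. The oracle's random choices are independent of the levels and colors. For
each level $i$ we keep the set $V_i$ and adjacency lists of the edges of level $i$. We
also run Lemma~\ref{lem:common} on the graph
\[
J_i=\{\text{selected edges of $G$ of level at most $i$ with both endpoints in }V_{i-1}\}.
\]
By Lemma~\ref{lem:certificate}, the common components of $J_i$ are the $i$-blocks and
the singletons outside $V_{i-1}$. By Lemma~\ref{lem:structure}(2) they only get finer,
as Lemma~\ref{lem:common} requires.

To delete an edge $e$, we first remove it from the adjacency lists, and from $H$ or the
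oracle. If $e$ is not selected, no block changes, by Lemma~\ref{lem:certificate}, and we
are done in $O(1)$ time. Otherwise we perform the steps below for $i=-L,\dots,L$ in this
order. The initialization runs the same loop, starting with $H$ empty and all $V_i=V$.
\begin{enumerate}
\item Update $J_i$ in one batch. Remove $e$ and the edges at vertices that have just
left $V_{i-1}$. Insert the newly selected edges of level at most $i$ that have both
endpoints in $V_{i-1}$.
\item For each set $A$ reported in Step~1, scan the edges of level $i+1$ at the vertices
of $A$. Select those that join two $i$-blocks, and move them to $H$.
\item Find the new clusters of level $i$ among the parts produced by the splits of
Step~1 (among all parts, during initialization). Remove their vertices from $V_i$, and
also the vertices that have just left $V_{i-1}$.
\item For each new cluster $C$ of level $i$, query the oracle, and move the edges leaving
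$C$ to $H$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Steps 1--3 maintain the blocks, clusters and selected edges, whatever the oracle
answers. If the oracle makes no error, then after each update $H$ is the graph defined
in Section~\ref{sec:certificate}, and every edge moved by Step~4 at level $i$ lies in
$Z_i$.
\end{lemma}
\begin{proof}
By induction on $i$, the set $V_{i-1}$ and the selected edges of level at most $i$ are up
to date when we reach level $i$. So Step~1 yields the $i$-blocks. An edge that has just
begun to join two $i$-blocks was separated by a split, and so has an endpoint in a
reported set. Thus Step~2 selects the right edges. After a deletion, a new cluster is a
proper subset of an old heavy block. It therefore comes from a split, and Step~3 finds
it.

Now assume that the oracle makes no error. Consider an edge that is in the oracle when
the loop begins, and that joins clusters of levels $i\le i'$ when it ends. The cluster of
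level $i$ is new. This holds by definition during initialization. After a deletion it
follows from Lemma~\ref{lem:structure}(3), since by induction the edge lay inside an old
cluster. So the edge is moved to $H$ at level $i$ at the latest, and $H$ is as claimed.

It also follows that an edge moved by Step~4 at level $i$ has no endpoint in a cluster of
lower level. Hence it joins two $i$-blocks. If its level were at most $i$, it would
already have been selected, by Lemma~\ref{lem:certificate}. So it lies in $Z_i$.
\end{proof}

\begin{lemma}\label{lem:time}
With high probability, the oracle makes no error and the total time is
$O(m+nc\log^5 n)$.
\end{lemma}
\begin{proof}
By the Chernoff bound, $O(m/L+\log n)$ edges have finite level. Drawing the levels and
colors takes $O(L)$ time for each of these and $O(1)$ time for every other edge.

By Lemma~\ref{lem:size}, Lemma~\ref{lem:common} applies to each $J_i$ with
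$M=O(nc\log^2 n)$. Step~1 therefore takes $O(nc\log^5 n)$ time over all levels. This also
pays for visiting all levels when a selected edge is deleted, and for Step~3, as a vertex
leaves each $V_i$ only once. In Step~2, a vertex lies in at most $\log_2 n$ reported sets
per level. Each edge of finite level is thus scanned $O(\log n)$ times, and the total
cost is $O(m+n\log^2 n)$.

Consider Step~4. In a run without errors, the operations on the oracle are determined by
the deletions, levels and colors. So Lemma~\ref{lem:oracle} applies to this sequence, and
with high probability the actual run follows it. A vertex lies in at most one new cluster
per level, so the terms $s|C|$ sum to at most $snL$. A cluster of level $i$ weighs less
than $2^i$, and by Lemma~\ref{lem:correct} the answers at level $i$ contain at most
$|Z_i|$ edges in total. By Lemma~\ref{lem:count}, the products $k\,w(C)$ sum to at most
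\[
\sum_{i=1}^{L}2^i\,|Z_i|\;\le\;6n\delta L\;=\;6ns .
\]
The oracle therefore takes time
\[
O\Bigl(m+snL+ns\Bigl(\frac{m}{ns}+\log n\Bigr)\Bigr)=O(m+ns\log n)=O(m+nc\log^5 n).
\qedhere
\]
\end{proof}

\subsection{Final self-check}
\thmmain*
\begin{proof}
Correctness follows from Lemmas~\ref{lem:certificate}, \ref{lem:correct}
and~\ref{lem:time}, and the time bound from Lemma~\ref{lem:time}. An edge enters and
leaves $H$ at most once, so Lemma~\ref{lem:size} bounds the number of changes.

It remains to give the self-check. The clusters and the selected edges are always right.
So $H$ is a $c$-certificate unless some edge that joins two clusters is still in the
oracle at the end of the initialization or of an update. Call such an edge
\emph{missed}.

Give all vertices the same label at first. At the end of the initialization and of each
update, give every new cluster a label not used before. By
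Lemma~\ref{lem:structure}(3), the labels then identify the clusters. Whenever an edge
leaves the oracle, by deletion or by moving to $H$, compare the labels of its endpoints.
These are still the labels from before the current update. After the last update, make
the same comparison for every edge left in the oracle. The self-check passes if the two
labels agreed in every comparison.

The endpoints of a missed edge stay in different clusters forever, so its comparison
fails. Conversely, a failed comparison exhibits a missed edge. Thus the check passes
exactly when no edge was missed, which has high probability. It costs $O(m+nL)$ time.
\end{proof}

\section{Decremental $c$-Edge-Connectivity}
The passage from the certificate to queries is the same as in~\cite{Tho99,AKLPRT}.

\begin{theorem}\label{thm:components}
With high probability, the $c$-edge-connected components can be maintained under edge
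deletions in $O(m+nc\log^3 n\,(T_c(n)+\log^2 n))$ total time, with $O(1)$ query time.
\end{theorem}
\begin{proof}
The certificate $H$ of Theorem~\ref{thm:main} has the same $c$-edge-connected components
as $G$. After each update, pass the changes of $H$ to a fully dynamic $c$-edge-cut data
structure, and remove from this structure each edge it reports until none is left. A
removed edge lies in no $c$-edge-connected component. Since these components only get
finer, it is never needed again. The connected components of the remaining graph are the
$c$-edge-connected components of $G$. Lemma~\ref{lem:common}, with a single color, keeps
their names at the vertices. Both structures receive $O(nc\log^3 n)$ updates.
\end{proof}

The bounds on $T_1(n)$ and $T_2(n)$ now give the result announced in the introduction.

\thmconn*

For $c=n^{o(1)}$, Theorem~\ref{thm:components} and~\cite{Tho07} give total time
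$O(m+n^{3/2+o(1)})$. Finally, a cut of $H$ with fewer than $c$ edges splits no cluster,
and so has the same edges in $G$. Two vertices are therefore linked by $c$ edge-disjoint
paths in $H$ exactly when they are in $G$. Such queries can be answered by running a
fully dynamic algorithm, for instance that of Jin and Sun~\cite{JS21}, on $H$.

\end{document}
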